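\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\OP}{\mathbb O\mathrm P}
\newcommand{\KP}{\mathbb K\mathrm P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\hM}{\widehat{\mathsf M}}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[Reciprocal sums under a volume constraint]{Reciprocal sums of Neumann eigenvalues in compact rank-one symmetric spaces under a volume constraint}
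\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact rank-one symmetric space of dimension $m$ and diameter $\pi/2$. Let $\Omega\subset M$ be a domain and $B_R$ a geodesic ball of the same volume. We study the inequality
\[
 \sum_{j=1}^m\frac1{\mu_j(\Omega)}\ge\frac m{\mu_1(B_R)}
\]
for Neumann eigenvalues, with no assumption on the position or diameter of $\Omega$.

We prove it in every such space for $R\le\pi/8$, with equality only for balls. This removes the localization hypothesis from a theorem of Meng and settles the case of the Cayley plane left open there. In $\RP^n$, $\CP^n$ and $\HP^n$ with $n$ large, we prove it for all $R\le\pi/4$ and show that it fails at $R=\pi/4+2/n$. The range $R\le\pi/4$ is not valid in every dimension: in $\RP^2$, a ball with two thin handles has a larger first eigenvalue than the ball of radius $\pi/4$ of the same area.
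\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a connected Lipschitz domain in a Riemannian manifold $M$ of dimension $m\ge2$. Denote by $0=\mu_0<\mu_1\le\mu_2\le\cdots$ the eigenvalues of
\[
 -\Delta u=\mu u\quad\text{in }\Omega,\qquad \partial_{\mathbf n}u=0\quad\text{on }\partial\Omega .
\]
In Euclidean space, Szeg\H o and Weinberger \cite{Sz,W} showed that balls maximize $\mu_1$ at fixed volume. Ashbaugh and Benguria \cite{AB1} conjectured the stronger inequality
\begin{equation}\label{main}
 \Sigma(\Omega):=\sum_{j=1}^m\frac1{\mu_j(\Omega)}\ge\frac m{\mu_1(B_R)},\qquad |B_R|=|\Omega| .
\end{equation}
Xia and Wang \cite{XW} obtained the version with $m-1$ terms, and He, Li and Tang \cite{HLT} proved the conjecture. You and Zhang \cite{YZ} then treated hyperbolic space and subdomains of a hemisphere.

For rank-one symmetric spaces, the bound on $\mu_1$ is due to Aithal and Santhanam \cite{AS}, and shorter reciprocal sums were estimated by Meng and Wang \cite{MW}. Meng \cite{Meng} proved \eqref{main} for all bounded smooth domains in noncompact type. In compact type, with the diameter normalized to $\pi/2$, these three papers require $\Omega$ to lie in a ball of radius $\pi/8$. Under that assumption Meng proved \eqref{main}, except in the Cayley plane when $\arctan(1/\sqrt7)<R\le\pi/8$. He left this interval open and showed that his affine matrix bounds cannot reach it.

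For $\mu_1$ on the sphere, the hemisphere condition of \cite{AB2} was weakened by Bucur, Martinet and Nahon \cite{BMN}. Yan and Li \cite{YL} recently replaced it by the condition that $\Omega$ has at most half the total volume; see also Ji \cite{Ji} for $S^2$. Some volume restriction is necessary \cite{BLMN,HLWZ}. The theorems of \cite{YL,Ji} concern $\mu_1$ only. Here we prove the full inequality \eqref{main} under a volume constraint alone.

\subsection{Main results}

From now on $M$ is a sphere or one of $\RP^n$, $\CP^n$, $\HP^n$, $\OP^2$, scaled to have diameter $\pi/2$. Domains are connected and Lipschitz.

\begin{theorem}[All compact spaces]\label{thmA}
Every domain $\Omega\subset M$ with $|\Omega|\le|B_{\pi/8}|$ satisfies \eqref{main}. Equality holds if and only if $\Omega$ is a geodesic ball.
\end{theorem}

This contains the compact theorems of \cite{Meng} and covers the missing Cayley interval. The domain may wind through the whole space.

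One would like to replace $\pi/8$ by $\pi/4$. At that radius $\mu_1(B_R)$ equals the first eigenvalue of $M$, and on the sphere $B_R$ is a hemisphere. We reach $\pi/4$ in all but finitely many projective spaces.

\begin{theorem}[Large dimension]\label{thmB}
Inequality \eqref{main} holds, with equality only for geodesic balls, in each of the following cases.
\begin{enumerate}
\item[(i)] $M$ is $\RP^n$, $\CP^n$ or $\HP^n$ with $n\ge n_0$, and $|\Omega|\le|B_{\pi/4}|$. Here $n_0$ is an absolute constant.
\item[(ii)] $M$ is a sphere of dimension $m\ge m_0(R_0)$, and $|\Omega|\le|B_{R_0}|$. Here $R_0<\pi/4$ is arbitrary.
\end{enumerate}
\end{theorem}

In (i), the radius cannot be raised by $2/n$, and the restriction on $n$ cannot be removed altogether.

\begin{theorem}[Counterexamples]\label{thmC}
There is a domain with $|\Omega|=|B_R|$ and $\mu_1(\Omega)>\mu_1(B_R)$, so that \eqref{main} fails, in each of the following cases.
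\begin{enumerate}
\item[(i)] $M$ is $\RP^n$, $\CP^n$ or $\HP^n$ with $n$ sufficiently large, and $\pi/4+2/n\le R\le\pi/3$.
\item[(ii)] $M=\RP^2$ and $R=\pi/4$.
\end{enumerate}
\end{theorem}

\subsection{Structure of the proof}

As in \cite{W,HLT,Meng}, we transplant the first eigenspace of the ball and compare its mass and stiffness matrices. Without localization, the trial functions must vanish on the cut locus of the center. Any part of $\Omega$ near the cut locus then works against the inequality.

We compensate with one more trial function, which is radial. Its derivative is supported where the radial profile of the other $m$ functions is constant, so the stiffness matrix splits into blocks. The new function is useful only if a definite part of $\Omega$ stays away from the cut locus. We show this by testing with the first eigenfunctions of $M$. An extra trial component also appears in \cite{YL,Ji}, and a centroid estimate in \cite{Ji}. We do not use the Poisson correction of those papers.

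In the Cayley plane, the unfavorable Hopf term is absorbed by a quadratic remainder along rays, a possibility raised in \cite{Meng}. In large projective spaces, all anisotropy is controlled by a negative moment of a quadratic form on the unit sphere.

Sections~\ref{s:geo}--\ref{s:conc} contain the preparations. Theorems~\ref{thmA} and~\ref{thmB}(ii) are proved in Section~\ref{s:A}, Theorem~\ref{thmB}(i) in Section~\ref{s:B}, and Theorem~\ref{thmC} in Section~\ref{s:C}.

\section{Rank-one geometry and the ball eigenspace}\label{s:geo}

\subsection{Models and notation}

Write $m=kn$, where $k=1,2,4,8$ for the four projective families. The sphere is the case $n=1$, $k=m$. Let $(r,\xi)$ be polar coordinates about a point $o$, and let $\sigma$ be the uniform probability measure on the unit sphere of $T_oM$. The volume density is $J=\sin^{m-1}r\cos^{k-1}r$. Put
\[
 s=\sin^2r,\qquad \gamma=\frac1s+\frac1{1-s}=\frac4{\sin^22r},\qquad q=\frac{m-1}s+\frac{k-1}{1-s}.
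\]
We write $s_R,\gamma_R$ for the values at $r=R$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Hilbert--Schmidt norm.

Let $P_\xi$ be the projection onto $\R\xi$, and let $Q_\xi$ be the projection onto the $k-1$ Hopf directions at $\xi$, which are orthogonal to $\xi$. By \cite[Section 2]{Meng}, the squared gradient of $G(r)\ip v\xi$ is the quadratic form in $v$ with matrix
\begin{equation}\label{grad}
 G'^2P_\xi+\frac{G^2}s(I-P_\xi)+\frac{G^2}{1-s}Q_\xi .
\end{equation}
Its trace is $G'^2+qG^2$. By \cite[Theorem 3.1]{Meng}, there is an orthogonal projection $\Pi$ on the space of symmetric matrices such that
\[
 \Pi I=I,\qquad Q_\xi=k\Pi P_\xi-P_\xi .
\]
On the sphere, $\Pi X=(\tr X)I/m$. On $\OP^2$,
\begin{equation}\label{cay}
 \Pi P_\xi=\tfrac1{16}\bigl(I+\mathsf S(H(\xi))\bigr).
\end{equation}
Here $H:S^{15}\to S^8$ is the Hopf map, which sends $\sigma$ to the uniform measure, and $u\mapsto\mathsf S(u)$ is linear with $\tr\mathsf S(u)=0$ and $\mathsf S(u)^2=|u|^2I$.

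\subsection{The first eigenspace of a ball}

Let $R\le\pi/4$ and $\lambda=\mu_1(B_R)$. The eigenspace of $\lambda$ consists of the functions $g(r)\ip v\xi$, $v\in T_oM$, where
\[
 (Jg')'=(q-\lambda)Jg,\qquad g(0)=g'(R)=0,\qquad g'>0\ \text{ on }(0,R);
\]
see \cite{AS,AB2,MW}. We normalize $g(R)=1$ and set
\[
 \lambda_*=2(m+k),\qquad \omega=\lambda-q(R),\qquad m'=m-(k-2)_+\tan^2R .
\]
The number $\lambda_*$ is the first positive eigenvalue of $M$. Let $A$ and $\bar s_B$ be the means of $g^2$ and $s$ over $B_R$.

\begin{lemma}[Ball estimates]\label{ball}
The functions $g/\sin2r$ and $g/\sin r$ are nonincreasing. Moreover $\lambda\ge\lambda_*$ and $\omega\ge2/s_R$, so that $\lambda\ge(m+1)/s_R$. Finally, $A\ge\bar s_B/s_R$ and
\begin{equation}\label{upper}
 \frac{\bar s_B}{s_R}\ge\frac{m'}{m'+2},\qquad \mu_1(B_R)\le\frac{m+(k-1)\tan^2R}{\bar s_B}.
\end{equation}
The bounds \eqref{upper} hold for every $R<\pi/2$ with $m'>0$.
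\end{lemma}

\begin{proof}
The function $\phi=\sin2r$ solves the equation for $g$ with $\lambda_*$ in place of $\lambda$. Hence $(J(g\phi'-g'\phi))'=(\lambda-\lambda_*)g\phi J$, and
\begin{equation}\label{wr}
 (\lambda-\lambda_*)\int_0^Rg\phi J\,dr=2J(R)\cos2R .
\end{equation}
Thus $\lambda\ge\lambda_*$ and $(g/\phi)'\le0$. It follows that $g/\sin r$ is nonincreasing and $A\ge\bar s_B/s_R$.

Since $g\le1$ and $(sJ)'=\frac12\phi J\,(m+1-(k-1)\tan^2r)$, the integral in \eqref{wr} is at most $2s_RJ(R)/(m+1-(k-1)\tan^2R)$. Inserting this gives
\[
 \lambda\ge\frac{m+1}{s_R}+\frac{k-1}{1-s_R}=q(R)+\frac2{s_R}.
\]
In the variable $s$ the volume density is proportional to $s^{m/2-1}(1-s)^{k/2-1}$. On $(0,s_R)$ this is $s^{m'/2-1}$ times a nondecreasing function, which gives the first bound in \eqref{upper}. The second follows by testing with the functions $\sin r\,\ip v\xi$.
\end{proof}

\section{Variational and centering tools}\label{s:tools}

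In Sections~\ref{s:tools}--\ref{s:B} we assume that $|\Omega|=|B_R|$, that $R\le\pi/4$, and that
\begin{equation}\label{H}
 \Sigma=\Sigma(\Omega)\le m/\lambda. \tag{H}
\end{equation}
We shall find a ball $B=B_R(o)$ for which
\[
 E:=\frac1{|B|}\int_{B\setminus\Omega}(1-g^2)=0 .
\]
Then $|\Omega\triangle B|=0$, and $\Omega=B$ because $\Omega$ is Lipschitz. Since balls give equality in \eqref{main}, this proves both the inequality and its equality case.

Let $\nu$ be the normalized volume on $\Omega$, and let $\Var$ denote variance with respect to $\nu$. For $\phi_1,\dots,\phi_N\in H^1(\Omega)$ of mean zero, put
\[
 \sM_{ij}=\int\phi_i\phi_j\,d\nu,\qquad \sK_{ij}=\int\ip{\nabla\phi_i}{\nabla\phi_j}\,d\nu .
\]
If the $\phi_i$ are independent, the min--max principle gives Hersch's inequality \cite{He}
\begin{equation}\label{ritz}
 \tr(\sK^{-1}\sM)\le\sum_{j=1}^N\frac1{\mu_j}.
\end{equation}
The following standard variant allows any $N$.

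\begin{lemma}[Trace bound]\label{trace}
If $\|\sK\|\le\kappa$ and $\tr\sK\le m\kappa$, then $\tr\sM\le\kappa\Sigma$. If equality holds and $\|\sK\|<\kappa$, then every $\phi_i$ lies in the eigenspace of $\mu_1$.
\end{lemma}

\begin{proof}
Let $u_j$ be orthonormal eigenfunctions, $c_j=(\int\phi_iu_j\,d\nu)_i$ and $p_j=\mu_j|c_j|^2$. Then $\sK=\sum\mu_jc_j\otimes c_j$. Hence $p_j\le\|\sK\|$, $\sum p_j=\tr\sK$ and $\sum p_j/\mu_j=\tr\sM$. Both claims follow from
\[
 \kappa\Sigma-\tr\sM=\frac{m\kappa-\tr\sK}{\mu_m}+\sum_{j\le m}(\kappa-p_j)\Bigl(\frac1{\mu_j}-\frac1{\mu_m}\Bigr)+\sum_{j>m}p_j\Bigl(\frac1{\mu_m}-\frac1{\mu_j}\Bigr).\qedhere
\]
\end{proof}

A \emph{profile} is a Lipschitz function $G:[0,\pi/2]\to[0,1]$ that equals $g$ on $[0,R]$, is positive on $(0,\pi/2)$ and vanishes at $\pi/2$. Given a profile, put $\Xi(r)=\int_0^rG$. Let $o$ minimize $p\mapsto\int\Xi(d(p,x))\,d\nu(x)$ over $M$, and put $B=B_R(o)$.

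Cut loci are null sets, so we may differentiate under the integral. This gives $\int G(r)\xi\,d\nu=0$ in polar coordinates about $o$. The components of $G(r)\xi$ are therefore $m$ independent functions of mean zero, and they are Lipschitz on $M$ by \eqref{grad}. Except in Section~\ref{s:conc}, $\sM$ and $\sK$ denote their matrices.

\begin{lemma}[One extra radial function]\label{extra}
Let $h=h(r)$ be Lipschitz with $h'G'=0$ almost everywhere. If $\kappa>0$ and $\int h'^2d\nu\le\kappa$, then
\[
 \kappa\bigl(\lambda\tr(\sK^{-1}\sM)-m\bigr)\le\int h'^2d\nu-\lambda\Var h .
\]
\end{lemma}

\begin{proof}
The left side is nonpositive by \eqref{ritz} and \eqref{H}. So we may assume that the right side is negative, and then $e=\int h'^2d\nu>0$. Adjoin $h-\int h\,d\nu$ to the trial family. Since $h'G'=0$, the new stiffness matrix is $\operatorname{diag}(\sK,e)$. By \eqref{ritz} and $1/\mu_{m+1}\le\Sigma/m$,
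\[
 \tr(\sK^{-1}\sM)+\frac{\Var h}e\le\frac{m+1}\lambda .
\]
The left side of the claim is thus at most $(\kappa/e)(e-\lambda\Var h)$, and $\kappa/e\ge1$.
\end{proof}

\section{Concentration of competing domains}\label{s:conc}

The standard embedding $\cP$ of $M$ into a Euclidean space satisfies $\ip{\cP(x)}{\cP(y)}=\cos^2d(x,y)$; see \cite{Tai}. On a projective space, $\cP(x)$ is the Hermitian idempotent representing $x$. On the sphere, $\cP(x)=(1,\hat x)/\sqrt2$, where $\hat x$ is the unit position vector. By the spectral theorem \cite[Chapter III]{FK},
\[
 b:=\int\cP\,d\nu=\sum_{i=0}^nb_i\cP(p_i),\qquad b_0\ge\dots\ge b_n\ge0,\quad\sum b_i=1,
\]
where the points $p_i$ are at mutual distance $\pi/2$. Put
\[
 \bar s=1-b_0=\int\sin^2d(p_0,x)\,d\nu(x).
\]

\begin{lemma}\label{conc1}
We have $\bar s\le2m/\lambda$ and $\bar s(1-\bar s)\le m/\lambda$.
\end{lemma}

\begin{proof}
The map $\cP$ multiplies lengths by $\sqrt2$. So the components of $\cP-b$ have $\|\sK\|\le2$, $\tr\sK=2m$ and $\tr\sM=1-|b|^2$. Lemma~\ref{trace} gives $1-|b|^2\le2m/\lambda$. Now use $|b|^2\le b_0$ and $|b|^2\le b_0^2+(1-b_0)^2$.
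\end{proof}

At $R=\pi/4$ this lemma gives no information. A reweighted embedding does better.

\begin{lemma}\label{conc2}
If $M$ is $\RP^n$, $\CP^n$ or $\HP^n$, then $b_0>1/10$.
\end{lemma}

\begin{proof}
Suppose that $b_0\le1/10$. Then $N:=n+1\ge10$. For a Hermitian matrix $Y$ put $f_Y=\ip Y\cP$. Recall that
\[
 |\nabla f_Y|^2=4(f_{Y^2}-f_Y^2),\qquad \Delta\cP=-\lambda_*(\cP-I/N),\qquad \lambda_*=2kN .
\]
Let $D=I+2b$, with eigenvalues $c_i=1+2b_i$, and let $\Phi=D^{1/2}\cP D^{1/2}$. Then $|\Phi|^2=f_D^2$, and
\[
 |d\Phi|^2=\tfrac12\Delta|\Phi|^2-\ip\Phi{\Delta\Phi}=4(f_{D^2}-f_D^2)+2k(f_D\tr D-f_{D^2}).
\]
Write $[c]=\sum b_ic_i$ and $[c^2]=\sum b_ic_i^2$. Since $\int f_D^2\,d\nu\ge[c]^2$, the centered components of $\Phi$ satisfy
\[
 \tr\sM\ge[c]^2-\sum b_i^2c_i^2,\qquad
 \tr\sK\le T:=4([c^2]-[c]^2)+2k([c]\tr D-[c^2]).
\]
Put $v=\sum(b_i-1/N)^2$. We have $N[c]-\tr D=2Nv$ and $[c^2]-[c]^2\le4b_0v$. The function $t(1+2t)^2$ has slope at most $1.92$ on $[0,1/10]$, so $\sum b_ic_i^2(Nb_i-1)\le1.92Nv$. As $[c]\ge1$,
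\[
 \lambda_*\tr\sM-T\ge2k\,(2Nv-1.92Nv)-1.6v\ge0 .
\]
Next, $T\ge2k[c](\tr D-c_0)\ge2m$. For $|Y|=1$ we have $\ip Y\Phi=f_{Y'}$ with $|Y'|\le c_0$, so $\|\sK\|\le4b_0c_0^2<2$. Lemma~\ref{trace} with $\kappa=T/m$ now gives
\[
 \tr\sM\le T\Sigma/m\le T/\lambda_*\le\tr\sM .
\]
Equality holds throughout, so the centered components of $\Phi$ are Neumann eigenfunctions. Then $d\Phi(\mathbf n)=0$ almost everywhere on $\partial\Omega$. This is impossible because $\Phi$ is an immersion.
\end{proof}

\section{The coupled comparison and the range \texorpdfstring{$R\le\pi/8$}{R <= pi/8}}\label{s:A}

\subsection{The comparison}

Fix $R_0$ with $R\le R_0<\pi/4$, and put $\gamma_0=\gamma(R_0)$ and $F=\{r\ge\pi/2-R_0\}$. Use the profile
\[
 G=1\quad\text{on }[R,\pi/2-R_0],\qquad G=\frac{\sin2r}{\sin2R_0}\quad\text{on }F .
\]
We first transfer the concentration from $p_0$ to $o$:
\begin{equation}\label{transfer}
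 \int\bigl(\Xi(r)-\Xi(R)\bigr)_+d\nu\le\frac R{s_R}(\bar s-\bar s_B).
\end{equation}
Indeed, $|\Xi(r)-\Xi(R)|\le(R/s_R)|s-s_R|$. For $r<R$ this follows from $G\le1$ and $s/s_R\le r/R$. For $r>R$ it follows from $G\le\sin2r/\sin2R$ and $\tan R\le2R$.

For any center $p$, the mean of $\Xi$ over $\Omega$ exceeds its mean over $B_R(p)$ by
\[
 \frac1{|\Omega|}\int_{\Omega\triangle B_R(p)}|\Xi-\Xi(R)|,
\]
and the same holds for $s$ in place of $\Xi$. For $\Xi$, the excess at $o$ is at most the excess at $p_0$. This proves \eqref{transfer}.

Put $a=\tr\sM=\int G^2d\nu$. Since $G=1\ge g$ on $\Omega\setminus(B\cup F)$, we have
\begin{equation}\label{a}
 a\ge A-\nu(F).
\end{equation}
Define
\[
 \hM=\frac ma\sM=I+X,\qquad \theta=m-\|\hM\|\ge0,
\]
\[
 \Gamma=\frac am\Bigl(\gamma_R|X|^2-\frac k{1-s_R}|\Pi X|^2\Bigr),\qquad
 \mathcal D=\frac1{|B|}\int_{B\setminus\Omega}g^2(\gamma-\gamma_R)\ge0 .
\]
Note that $\tr X=0$.

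\begin{proposition}\label{comp}
Let $h=h(r)$ be Lipschitz with $h'G'=0$ and $\int h'^2d\nu\le\lambda a/m$. Then
\begin{multline*}
 \Gamma+\theta\mathcal D+\omega E\le(m\gamma_0+\omega)\nu(F)-\theta\int_{\{R<r<\pi/2-R_0\}}(\gamma_R-\gamma)\,d\nu\\
 +\int h'^2d\nu-\lambda\Var h .
\end{multline*}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{extra} with $\kappa=\lambda a/m$, and use $\sK^{-1}\succeq2\kappa^{-1}I-\kappa^{-2}\sK$. This gives
\begin{equation}\label{lin}
 0\le\tr(\sK\hM)-\lambda a+\int h'^2d\nu-\lambda\Var h .
\end{equation}
Let $\alpha(\xi)=\tr(\hM P_\xi)$ and $\beta(\xi)=\tr(\hM Q_\xi)$. Then $0\le\alpha\le m-\theta$ and $0\le\beta\le m-\alpha$. The $\sigma$-means of $\alpha$ and $\beta$ are $1$ and $k-1$. Set
\[
 W=\alpha G'^2+G^2\Bigl[(m-\alpha)\Bigl(\frac1s-\frac1{s_R}\Bigr)+\beta\Bigl(\frac1{1-s}-\frac1{1-s_R}\Bigr)-\omega\Bigr].
\]
By \eqref{grad},
\[
 \int W\,d\nu-\bigl(\tr(\sK\hM)-\lambda a\bigr)=\int G^2\Bigl(\frac{\alpha-1}{s_R}-\frac{\beta-k+1}{1-s_R}\Bigr)d\nu=\Gamma .
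\]
The last step uses $\alpha-1=\tr(XP_\xi)$, $\beta-k+1=\tr((k\Pi X-X)P_\xi)$ and $\int G^2P_\xi\,d\nu=\frac am(I+X)$.

The $\sigma$-mean of $W$ is $G'^2+(q-\lambda)G^2$, so $\int_BW=0$. Since $|\Omega|=|B|$,
\[
 \int_\Omega W=\int_{\Omega\setminus B}(W+\omega)-\int_{B\setminus\Omega}(W+\omega).
\]
As $\beta\le m-\alpha$, the quantity $W+\omega$ is at least
\[
 \alpha G'^2+(m-\alpha)G^2(\gamma-\gamma_R)+\omega(1-G^2)
\]
for $r\le R$, and at most this expression for $r\ge R$. Hence:
\begin{itemize}
\item on $B$, $W+\omega\ge\theta g^2(\gamma-\gamma_R)+\omega(1-g^2)$;
\item for $R<r<\pi/2-R_0$, $W+\omega\le-\theta(\gamma_R-\gamma)\le0$;
\item on $F$, $W+\omega\le m\gamma_0+\omega$, because $G'^2\le\gamma_0=G^2\gamma$ there.
\end{itemize}
Insert these bounds into \eqref{lin}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Take $R_0=\pi/8$. Then $\gamma_R\ge\gamma_0=8$ and
\[
 1/s_R\ge4+2\sqrt2>6.8,\qquad 1/(1-s_R)\le4-2\sqrt2,\qquad \tan^2R<1/5 .
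\]

\emph{Step 1: the tail of $\Omega$.}
We have $m'\ge(4m+2)/5$. By Lemma~\ref{ball},
\[
 A\ge\frac{\bar s_B}{s_R}\ge1-\frac5{2m+6}\ge\frac12,\qquad \frac m\lambda\le\frac m{m+1}s_R<0.1465\,\frac m{m+1}.
\]
Lemma~\ref{conc1} gives first $\bar s<1/2$, then $\bar s<0.18$, and then $\bar s\le1.22\,s_Rm/(m+1)$. Therefore
\[
 \frac{\bar s-\bar s_B}{s_R}\le\frac{1.22\,m}{m+1}-1+\frac5{2m+6}<\frac13 .
\]
The last inequality is equivalent to $17m^2-124m+225>0$. It holds for all integers $m$, since both roots lie in $(3,4)$. By \eqref{transfer}, the function
\[
 w=\frac{24}\pi\min\Bigl\{\Bigl(r-\frac\pi8\Bigr)_+,\frac\pi4\Bigr\}\qquad\text{satisfies}\qquad\int w\,d\nu\le1 .
\]
Its values at $\pi/6$ and $\pi/4$ are $1$ and $3$, and $w=6$ on $F$. So $\nu(F)\le1/6$, and $a\ge1/3$ by \eqref{a}.

\emph{Step 2: the extra function.}
Define
\[
 h=\begin{cases}
 0,&r\le\pi/6,\\
 \frac4\pi(r-\pi/6),&\pi/6\le r\le\pi/4,\\
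 \frac13e^{\rho(r-\pi/4)},&\pi/4\le r\le3\pi/8,\\
 \frac43,&r\ge3\pi/8,
 \end{cases}
 \qquad\rho=\frac8\pi\log4,\quad\rho^2<12.47 .
\]
Then $h'G'=0$. Also $h'^2\le3.7w$; on the exponential piece it suffices, by convexity, to check the endpoints. Since $h'=0$ on $F$,
\[
 \frac m\lambda\int h'^2d\nu+\nu(F)\le0.55\,\frac m{m+1}\int w\,d\nu\le A .
\]
By \eqref{a}, $h$ is admissible in Proposition~\ref{comp}.

The Cauchy--Schwarz inequality gives $\Var h\ge\int_{\{h>0\}}h^2(1-1/w)\,d\nu$. We now examine the three pieces of $\{h>0\}$.
\begin{itemize}
\item On $[\pi/6,\pi/4]$ we have $h'^2<5/3$, $\gamma_R-\gamma\ge8/3$ and $w\ge1$.
\item On $[\pi/4,3\pi/8]$ we have $\lambda(1-1/w)\ge20.4\cdot\frac23>\rho^2$. Hence $h'^2\le\lambda h^2(1-1/w)$.
\item On $F$ we have $\lambda h^2(1-1/w)=\frac{40}{27}\lambda$. Since $q(R)\ge6.8(m-1)$ and $\lambda\ge6.8(m+1)$, we also have $8m+\omega\le\lambda+1.2m+6.8\le1.46\lambda<\frac{40}{27}\lambda$.
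\end{itemize}
Proposition~\ref{comp} therefore yields
\begin{equation}\label{red}
 \Gamma+\theta\mathcal D+\omega E\le\Bigl(\frac53-\frac83\theta\Bigr)_+ .
\end{equation}
It remains to show that $\Gamma+\theta\mathcal D$ is at least the right side.

\emph{Step 3: spaces other than $\OP^2$.}
Here $\Gamma\ge\frac am\,d\,|X|^2$. On the sphere we may take $d=\gamma_R$, since $\Pi X=0$. Otherwise $k\le4$, and we take $d=1/s_R-(k-1)/(1-s_R)$. In all cases $d\ge3$, and $d\ge6.8$ if $m=2$. So $d\ge2(m-1)/(m-13/8)$.

The largest eigenvalue of $X$ is $t=m-1-\theta$. Since $\tr X=0$, we have $|X|^2\ge mt^2/(m-1)$. Thus
\[
 \Gamma\ge\frac{d\,t^2}{3(m-1)}\ge\frac23\,\frac{t^2}{m-13/8}\ge\frac83\Bigl(t-m+\frac{13}8\Bigr)_+=\Bigl(\frac53-\frac83\theta\Bigr)_+ .
\]
Hence $E=0$.

\emph{Step 4: the Cayley plane.}
Now $a\ge\frac{33}{38}-\frac16>0.7$. By \eqref{cay}, $\Pi X=\mathsf S(u)$, where
\[
 u=\frac1a\int G^2H(\xi)\,d\nu,\qquad |u|\le1 .
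\]
Since $\gamma_R-8/(1-s_R)=1/s_R-7/(1-s_R)\ge-1.4$, we get
\[
 \Gamma\ge a\Bigl(\frac12|X-\Pi X|^2-1.4|u|^2\Bigr).
\]
If $\theta<9$, then $\|X\|>6$ and $\|X-\Pi X\|>5$. This gives $\Gamma>5/3$, contradicting \eqref{red}. So $\theta\ge9$, and \eqref{red} implies
\begin{equation}\label{cayred}
 9\mathcal D+\omega E\le1.4\,a|u|^2\le2|au|^2 .
\end{equation}

Let $z(\xi)\in[0,1]$ be the fraction of the $J\,dr$-measure of the ray $(0,R)$ in direction $\xi$ that lies outside $\Omega$. Then $\nu(\Omega\setminus B)=\int z\,d\sigma$. We have $\int_Bg^2H=0$, and $\int\ip He^2d\sigma=1/9$ for unit vectors $e$. Treating $\Omega\setminus B$ and $B\setminus\Omega$ separately gives
\[
 |au|\le\int z\,d\sigma+\frac13\|z\|_{L^2(\sigma)}\le\frac43\|z\|_{L^2(\sigma)} .
\]
For $r<R$ put $y=|B_r|/|B_R|$. Then $y\ge(s/s_R)^8$, so $1-y\le8(1-s/s_R)$. Lemma~\ref{ball} gives $g^2\ge\gamma_R/\gamma$, and so
\[
 g^2(\gamma-\gamma_R)\ge\gamma_R\Bigl(1-\frac s{s_R}\Bigr)\frac{1-s_R-s}{1-s_R}\ge8\Bigl(1-\frac s{s_R}\Bigr)(1-\tan^2R)\ge0.8\,(1-y).
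\]
The integral of $1-y$ over a subset of $(0,1)$ of measure $z$ is at least $z^2/2$. Hence $\mathcal D\ge0.4\|z\|^2_{L^2(\sigma)}$. Since $3.6>32/9$, \eqref{cayred} forces $E=0$. \qed

\subsection{Proof of Theorem~\ref{thmB}(ii)}

By Theorem~\ref{thmA} we may assume $\pi/8\le R\le R_0$. The constants $c,C>0$ depend only on $R_0$, and $m$ is large.

On the sphere $\bar s\le1/2$ and $\lambda\ge q(R)=(m-1)\gamma_R$. So Lemma~\ref{conc1} gives $\bar s\le s_R+C/m$. Lemma~\ref{ball} gives $\bar s_B\ge s_R-C/m$ and $A\ge1-C/m$. Put $r_*=(R_0+\pi/4)/2$. By \eqref{transfer}, $\nu(r\ge r_*)\le C/m$, and then $a\ge1/2$.

Let $h$ vanish on $[0,r_*]$, increase linearly to $3$ at $\pi/4$, and stay constant afterwards. Then $\int h'^2d\nu\le C/m$, so $h$ is admissible. Moreover $\Var h\ge\frac12\int h^2d\nu\ge\frac92\nu(F)$, while $m\gamma_0+\omega\le3\lambda$ because $\lambda\ge4m$. On $[r_*,\pi/4]$ we have $\gamma_R-\gamma\ge c$. Proposition~\ref{comp} now gives
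\[
 \tfrac12\gamma_R\frac{(m-1-\theta)^2}m+\omega E\le\Gamma+\omega E\le(C-c\theta)_+ .
\]
For large $m$ this rules out $\theta\le C/c$. Hence the right side vanishes, and $E=0$. \qed

\section{Projective spaces of large dimension}\label{s:B}

We prove Theorem~\ref{thmB}(i). Here $k\le4$, and by Theorem~\ref{thmA} we may assume $\pi/8\le R\le\pi/4$. All constants are absolute, and $m$ is large. Lemma~\ref{ball} gives
\[
 \lambda=\frac m{s_R}+O(1),\qquad 0<\omega\le C .
\]

\emph{Step 1: the trial functions.}
Put $r_0=\pi/2-1/20$ and $r_1=\pi/2-1/40$. Take
\[
 G=1\ \text{ on }[R,r_1],\qquad G=\frac{\cos r}{\cos r_1}\ \text{ on }[r_1,\pi/2],\qquad
 h=\tfrac12\min\{(r-r_0)_+,\,r_1-r_0\}.
\]
We have $G\ge\sin2r$. So $\Psi(r)=\int_r^{\pi/2}G$ satisfies $\cos^2r\le\Psi\le\pi/2-r$. The center $o$ maximizes the $\nu$-mean of $\Psi$. Comparing with $p_0$ and using Lemma~\ref{conc2}, we obtain $\int\Psi\,d\nu>1/10$. Since $\Psi\le1/20$ for $r\ge r_0$, it follows that
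\[
 \nu(r<r_0)\ge\beta_0:=\frac1{10\pi},\qquad\Var h\ge\beta_0\int h^2d\nu .
\]
Let $\kappa=\tr\sK/m$. On $[0,r_1]$ we have $G\ge\sin r$, so $qG^2\ge m-1$. Thus $\kappa\ge\frac12\nu(r\le r_1)$. In particular $\kappa\ge\int h'^2d\nu$ and $\kappa\ge\beta_0/2$.

Next, $\|\sK\|\le C$. Indeed, $\Omega\cap B$ contributes at most the stiffness matrix $(\lambda A/m)I$ of the whole ball, and \eqref{grad} is uniformly bounded outside $B$. So the eigenvalues $\tau_i$ of $\sT=\sK/\kappa$ satisfy
\begin{equation}\label{tau}
 0<\tau_i\le C_0,\qquad\sum\tau_i=m .
\end{equation}
Put $\ell(\xi)=\ip{\sT^{-1}\xi}\xi\ge1/C_0$. Lemma~\ref{extra} gives
\begin{equation}\label{U}
 \int U\,d\nu\ge0,\qquad U=G'^2+(q-\lambda\ell)G^2+h'^2-\lambda\beta_0h^2 .
\end{equation}
The eigenvalue equation on $B$ gives
\begin{equation}\label{UB}
 \frac1{|B|}\int_BU=-\lambda A\int(\ell-1)\,d\sigma .
\end{equation}

\emph{Step 2: a pointwise bound.}
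Let $\eta=C_1/m$, and put
\[
 \tilde\ell=\frac{\ell-\eta}{1-\eta}>0,\qquad U_0=\lambda(1-\eta)G^2\Bigl(\frac{s_R}s-\tilde\ell\Bigr).
\]
A direct calculation shows that
\[
 U+\omega-U_0=G'^2+\omega(1-G^2)+G^2\Bigl(\frac{s_R}s-1\Bigr)\Lambda+h'^2-\lambda\beta_0h^2,
\]
where
\[
 \Lambda=\lambda\eta+\frac{m-1}{s_R}-\lambda-\frac{(k-1)s}{(1-s)(1-s_R)} .
\]
Fix $C_1$ so large that $\Lambda\ge1$ on $[0,r_1]$. On $[r_0,r_1]$ we have $s_R/s-1\le-1/4=-h'^2$. On $[r_1,\pi/2]$ the first three terms are bounded above by $C$, whereas $\lambda\beta_0h^2\ge cm$. Therefore
\begin{equation}\label{U0}
 U+\omega\le U_0\ \text{ outside }B,\qquad U+\omega\ge U_0+\omega(1-g^2)\ \text{ in }B .
\end{equation}

\emph{Step 3: integration along rays.}
Let $\mathcal A(s)=\int_0^rG^2J\big/\int_0^RJ$, extended as a constant for $s\ge1$. Then $\mathcal A(s_R)=A$, and $\mathcal A'$ is proportional to $G^2s^{m/2-1}(1-s)^{k/2-1}$.

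There is an absolute integer $j\ge2$ such that $\mathcal A'(s)s^{-m/2-j}$ is nonincreasing. On $[0,r_1]$ this holds because $G^2/s$ is nonincreasing and $1-s$ is bounded below. Beyond $r_1$ it holds because $G^2$ is proportional to $1-s$. Hence $\mathcal A(s)/s^p$ is nonincreasing, where $p=m/2+j+1$.

Fix a ray. On it,
\[
 \int\Bigl(\frac{s_R}s-\tilde\ell\Bigr)(\mathbf 1_\Omega-\mathbf 1_B)\,d\mathcal A
\]
is largest when the section of $\Omega$ is $\{s_R/s>\tilde\ell\}$. By the layer-cake formula, whether $\tilde\ell\le1$ or $\tilde\ell\ge1$, it is at most
\[
 \int_1^{\tilde\ell}\bigl(A-\mathcal A(s_R/t)\bigr)dt\le A\int_1^{\tilde\ell}(1-t^{-p})\,dt=A\Bigl(\tilde\ell-1+\frac{\tilde\ell^{\,1-p}-1}{p-1}\Bigr).
\]
Multiply by $\lambda(1-\eta)$, integrate in $\xi$, and combine with \eqref{U}--\eqref{U0}. Since $(1-\eta)(\tilde\ell-1)=\ell-1$, the linear term cancels \eqref{UB}. We are left with
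\begin{equation}\label{mom}
 \omega E\le\frac{\lambda A(1-\eta)}{p-1}\Bigl(\int\tilde\ell^{\,-m/2-j}d\sigma-1\Bigr).
\end{equation}

\emph{Step 4: the negative moment.}
We have $\tilde\ell=\ip{\widetilde\sT^{-1}\xi}\xi$, where $\widetilde\sT$ has eigenvalues $\tilde\tau_i=(1-\eta)\tau_i/(1-\eta\tau_i)\le2C_0$. The substitution $\zeta=\widetilde\sT^{-1/2}\xi/|\widetilde\sT^{-1/2}\xi|$ gives
\[
 \int\tilde\ell^{\,-m/2-j}d\sigma=(\det\widetilde\sT)^{1/2}\int\ip{\widetilde\sT\zeta}\zeta^jd\sigma(\zeta).
\]
Let $V=\sum(\tau_i-1)^2$. From \eqref{tau} and $\tilde\tau_i-1=(\tau_i-1)/(1-\eta\tau_i)$ we get
\[
 \Bigl|\sum(\tilde\tau_i-1)\Bigr|\le\frac{CV}m,\qquad V\le\sum(\tilde\tau_i-1)^2\le2V .
\]
On $(0,2C_0]$ we have $\log t\le t-1-c(t-1)^2$ and $t^j\le1+j(t-1)+C(t-1)^2$. Also $\int\ip{Y\zeta}\zeta^2d\sigma\le|Y|^2/m$ for symmetric $Y$. Hence
\[
 \log\det\widetilde\sT\le-cV+\frac{CV}m,\qquad\int\ip{\widetilde\sT\zeta}\zeta^jd\sigma\le1+\frac{CV}m .
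\]
For large $m$ the moment in \eqref{mom} is therefore at most $1$, and $E=0$. \qed

\section{Obstructions to a larger range}\label{s:C}

\subsection{Tubes: proof of Theorem~\ref{thmC}(i)}

Let $\K$ be the underlying division algebra. Let $\Omega$ be the tube around a hyperplane $\KP^{n-1}$ with $|\Omega|=|B_R|$, and let $\varrho$ be its radius. For $R\le\pi/3$, the ratio $|B_R|/|M|$ is exponentially small in $m$. The tube of radius $1/m$ fills a fraction at least $cm^{-4}$ of $M$. So $\varrho<1/m$ for large $n$.

The tube is a bundle of normal $k$-balls over $\KP^{n-1}$. At distance $t$ from the hyperplane, its metric is
\[
 dt^2+\tfrac14\sin^22t\,g_{S^{k-1}}+\cos^2t\,g_{\KP^{n-1}},
\]
where the horizontal spaces come from the normal connection. Its volume is the base volume times the fiber measure $\sin^{k-1}t\cos^{m-1}t\,dt\,d\zeta$. The fiber measure is preserved by horizontal transport. The fiber metric and measure are uniformly comparable to those of a Euclidean ball of radius $\varrho$.

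For $u\in H^1(\Omega)$, let $\bar u$ be its fiber mean. The Poincar\'e inequality on the fibers gives
\[
 \int(u-\bar u)^2d\nu\le C\varrho^2\int|\nabla^{\rm fib}u|^2d\nu .
\]
On the base, $|\nabla\bar u|^2$ is at most the fiber mean of $|\nabla^{\rm hor}u|^2$, since $\cos t\le1$. The first eigenvalue of the base is $2m$, so $2m\Var\bar u\le\int|\nabla^{\rm hor}u|^2d\nu$. Adding the two estimates gives $\mu_1(\Omega)\ge2m$ for large $n$.

On the other hand, \eqref{upper} gives
\[
 \mu_1(B_R)\le\frac{m+2}{s_R}+\frac{k-1}{1-s_R}+O(1/n).
\]
For large $n$ the main term decreases on $[\pi/4,\pi/3]$. At $R=\pi/4+2/n$ it equals $2m+2-6k+O(1/n)$. Hence $\mu_1(B_R)<2m$. \qed

\subsection{Handles: proof of Theorem~\ref{thmC}(ii)}

Thin channels are a classical perturbation of the Neumann problem; see for example \cite{Ar}. We prove the estimate we need directly.

On $\RP^2$, use polar coordinates $(r,\vartheta)$, with $(\pi/2,\vartheta)$ and $(\pi/2,\vartheta+\pi)$ identified. By \eqref{wr}, $\mu_1(B_{\pi/4})=6$. For $\varrho<\pi/4$ put $L=\pi/2-\varrho$. Attach to $B_\varrho$ the four strips
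\[
 H_i=\Bigl\{\Bigl(\varrho+x,\ \frac{i\pi}2+\frac{\eps ye^{-2x}}{\sin(\varrho+x)}\Bigr):0\le x\le L,\ |y|<\frac12\Bigr\},\qquad i=0,1,2,3 .
\]
Opposite strips join across the cut locus. The result is a Lipschitz domain $\Omega_\eps$, a ball with two handles. On $H_i$ the area element is $\eps e^{-2x}dx\,dy$. Choose $\varrho$ so that $|\Omega_\eps|=|B_{\pi/4}|$. As $\eps\to0$,
\begin{equation}\label{area}
 \pi J(\varrho)\,(\pi/4-\varrho)=(1-e^{-\pi/2}+o(1))\,\eps .
\end{equation}
Let $\mathcal Q_D(u)=\int_D(|\nabla u|^2-(6+\eps^2)u^2)$. We show that $\mathcal Q_{\Omega_\eps}(u)\ge0$ whenever $\int_{B_\varrho}u=0$. By the min--max principle this implies $\mu_1(\Omega_\eps)\ge6+\eps^2$. The geodesic symmetry at the center preserves $\Omega_\eps$, so we may assume that $u$ is even or odd. An odd function vanishes on the cut locus.

On $B_\varrho$ write $u=\phi+\psi$. Here $\phi=g(r)\ip v\xi$ is a first eigenfunction of $B_\varrho$, and $\psi$ is orthogonal to the constants and to that eigenspace. If $u$ is even, then $v=0$. As $\varrho\to\pi/4$ we have $g\to\sin2r$ and $\mu_3(B_\varrho)\to\mu_3(B_{\pi/4})>6$. So \eqref{wr} and \eqref{area} give
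\begin{equation}\label{gain}
 \mathcal Q_{B_\varrho}(u)\ge(4-4e^{-\pi/2}+o(1))\,\eps|v|^2+c\|\psi\|_{H^1}^2\ge3.16\,\eps|v|^2+c\|\psi\|_{H^1}^2 .
\end{equation}

On $H_i$ the curves $y=\text{const}$ have speed $1+O(\eps^2)$, so $|\nabla u|^2\ge(1-C\eps^2)u_x^2$. For $f=e^xZ$,
\[
 \int_0^Le^{-2x}(f'^2-6f^2)\,dx=\int_0^L(Z'^2-5Z^2)\,dx+Z(L)^2-Z(0)^2 .
\]
At $L=\pi/4$ we have $\sqrt5L<\pi$ and $-0.42<\sqrt5\cot(\sqrt5L)<0$. If $f(L)=0$, the form is therefore at least $-1.42f(0)^2$. Since $\sqrt5\cot(\sqrt5L)+1>0$, the form is coercive on $\{f(0)=0\}$. So it is at least $-Cf(0)^2$ for every $f$.

These bounds are stable under small changes of $L$ and of the coefficients. Let $I_i\subset\partial B_\varrho$ be the base of $H_i$, an arc of length $\eps$. For small $\eps$,
\[
 \mathcal Q_{H_i}(u)\ge-1.43\int_{I_i}u^2\quad(u\text{ odd}),\qquad
 \mathcal Q_{H_i}(u)\ge-C\int_{I_i}u^2\quad(u\text{ even}).
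\]
Now $\sum_i\int_{I_i}\phi^2=(2+o(1))\eps|v|^2$. The trace embedding into $L^4(\partial B_\varrho)$ gives $\int_{I_i}\psi^2\le C\eps^{1/2}\|\psi\|_{H^1}^2$. Using $u^2\le1.05\phi^2+21\psi^2$, we find in both cases
\[
 \sum_i\mathcal Q_{H_i}(u)\ge-3.01\,\eps|v|^2-C\eps^{1/2}\|\psi\|_{H^1}^2 .
\]
Adding \eqref{gain} completes the proof. \qed

\section{Consequences and remaining questions}

Since $\Sigma(\Omega)\le m/\mu_1(\Omega)$, Theorems~\ref{thmA} and~\ref{thmB} also give $\mu_1(\Omega)\le\mu_1(B_R)$ without localization. The table compares the hypotheses under which \eqref{main} is known.

\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Space & Earlier hypothesis \cite{Meng,YZ} & Present hypothesis\\
\midrule
$\RP^n,\CP^n,\HP^n$ & $\Omega\subset B_{\pi/8}$ & $R\le\pi/8$; $R\le\pi/4$ if $n\ge n_0$\\
$\OP^2$ & $\Omega\subset B_{\pi/8}$, $R\le\arctan(1/\sqrt7)$ & $R\le\pi/8$\\
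Sphere & $\Omega\subset B_{\pi/4}$ & $R\le\pi/8$; $R\le R_0<\pi/4$ if $m\ge m_0(R_0)$\\
\bottomrule
\end{tabular}
\end{center}

For large $n$, the radius at which \eqref{main} first fails in $\RP^n$, $\CP^n$ and $\HP^n$ lies between $\pi/4$ and $\pi/4+2/n$. In $\RP^2$ it lies between $\pi/8$ and $\pi/4$.

The constant $n_0$ produced by the proof is effective but very large, and we have not tried to optimize it. We do not know whether any projective space other than $\RP^2$ fails at $R=\pi/4$. We also do not prove \eqref{main} on spheres all the way up to half volume, where the bound for $\mu_1$ is known by \cite{YL}.

\end{document}
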